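**Piercing Pairwise Intersecting Geodesic Disks by Four Points under an Angle Condition, and a Lower Bound for Pseudo-Disks**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairwise intersecting geodesic disks in a simple polygon can always be pierced by five points, and four points are sometimes necessary. We show that four points suffice whenever the triangle formed by the tangents to the smallest disk meeting all the disks has no angle smaller than $2\arcsin\frac13\approx 38.94^\circ$. We do not settle the case of a smaller angle. We also construct 50 pairwise intersecting pseudo-disks that cannot be pierced by four points. This answers a question of Pálvölgyi and Zólomy in the negative, and it shows that the remaining case cannot be settled by the pseudo-disk property alone.

## 1 Introduction

A set of points *pierces* a family of sets if every member of the family contains one of the points. By Helly's theorem, one point pierces a finite family of convex sets in the plane if every three of them meet. If the sets only meet in pairs, then no bound holds in general, but bounds do hold for special shapes. Danzer [7] and Stachó [14] proved that four points pierce any family of pairwise intersecting disks, and an example of Grünbaum [8] shows that three do not. Linear-time algorithms were given by Har-Peled et al. [9] for five points and by Carmi et al. [6] for four.

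Let $P$ be a simple polygon, and let $d(x,y)$ be the length of the shortest path between $x$ and $y$ in $P$. The *geodesic disk* with center $c$ and radius $r$ is the set $\{x\in P: d(c,x)\le r\}$. Bose, Carmi, and Shermer [4] pierced pairwise intersecting geodesic disks by 14 points. Abu-Affash, Carmi, and Maman [1] reduced this to five, which is the best bound we know of. For equal radii, three points suffice [3, 11]. Since $P$ may be a large square, no general bound below four is possible.

The proofs in [1, 4] start from a smallest disk $D^*$ that meets all the disks. If the disks have no common point, then $D^*$ is tangent to three of them, and the three tangent lines bound a triangle, which we call a *tangent triangle* (see Section 2). Our first result saves one point unless this triangle is thin.

**Theorem 1.** *Let $\mathcal D$ be a finite set of pairwise intersecting geodesic disks in a simple polygon $P$, with no common point. If every angle of a tangent triangle of $\mathcal D$ is at least $2\arcsin\frac13$, then four points of $P$ pierce $\mathcal D$.*

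The theorem assumes nothing about the shape of $P$, and its proof needs no case analysis of the polygon. It falls short of the natural goal, which is a bound of four without any hypothesis. We have not proved or disproved that bound.

One might hope to reach this goal by a topological argument. A family of closed Jordan regions is a family of *pseudo-disks* if any two boundaries have at most two common points. Agarwal et al. [2] proved that a constant number of points pierce pairwise intersecting pseudo-disks. Pálvölgyi and Zólomy [12] extended this to non-piercing regions, and asked in their Question 1 whether four points suffice for either class. Recently, Lee [10] gave a topological proof that four points pierce planar convex sets among any four of which some three meet. Our second result answers the question for both classes, since pseudo-disks are non-piercing.

**Theorem 2.** *There is a family of 50 pairwise intersecting pseudo-disks in the plane that cannot be pierced by four points.*

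## 2 The Setup and Preliminaries

We denote the shortest path between $x,y\in P$ by $\Pi(x,y)$. It is unique, and $(P,d)$ is a CAT(0) space. We use the following standard facts. The first is due to Pollack et al. [13], and the second combines it with the first variation formula [5, Chapter II.3].

**Lemma 1.** *Let $c\in P$.*

*(i) The function $d(c,\cdot)$ is convex along every segment contained in $P$.*

*(ii) Let $o\ne c$ be an interior point of $P$, and let $u$ be the unit vector along the first edge of $\Pi(o,c)$. If the segment $\overline{ox}$ is contained in $P$, then $d(c,x)\ge d(c,o)-\langle u,x-o\rangle$.*

Let $\mathcal D=\{D_1,\dots,D_m\}$ be pairwise intersecting geodesic disks with no common point. Let $c_i$ and $r_i$ be the center and the radius of $D_i$, and put
$$f_i(x)=d(c_i,x)-r_i .$$
Thus $x\in D_i$ if and only if $f_i(x)\le0$. Let $c^*$ minimize $\max_i f_i$, let $r^*>0$ be the minimum, and let $D^*$ be the geodesic disk with center $c^*$ and radius $r^*$.

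**Lemma 2** (Bose et al. [4]). *The disk $D^*$ does not meet the boundary of $P$. It is tangent to three disks of $\mathcal D$ at three distinct points, and $c^*$ is interior to the triangle spanned by these points.*

Call these disks $D_1,D_2,D_3$. We translate and scale so that $c^*$ is the origin and $r^*=1$. The three points of tangency are then unit vectors $u_1,u_2,u_3$ that positively span the plane, and $u_k$ is the direction of the first edge of $\Pi(c^*,c_k)$. Moreover,
$$f_i(c^*)\le 1\quad(1\le i\le m),\qquad f_k(c^*)=1\quad(k=1,2,3). \tag{1}$$

The lines $\langle u_k,x\rangle=1$ bound the tangent triangle $\Delta$. For $\{j,k,l\}=\{1,2,3\}$, let $\theta_j$ be the angle of $\Delta$ between the lines of $u_k$ and $u_l$, and let
$$v_j=-\frac{u_k+u_l}{|u_k+u_l|},\qquad \kappa_j=\sin\frac{\theta_j}{2}.$$
The angle between $u_k$ and $u_l$ is $\pi-\theta_j$. Hence
$$\langle u_k,v_j\rangle=\langle u_l,v_j\rangle=-\kappa_j , \tag{2}$$
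and $u_k$ and $u_l$ lie strictly on opposite sides of the line spanned by $v_j$. The hypothesis of Theorem 1 says that $\kappa_j\ge\frac13$ for $j=1,2,3$.

**Observation 1.** *For every unit vector $u$ there is an index $j$ with $\langle u,v_j\rangle\ge\kappa_j$.*

*Proof.* The vectors $-u_1,-u_2,-u_3$ divide the plane into three convex cones. The cone between $-u_k$ and $-u_l$ has bisector $v_j$, and the cosine of half its angle is $\kappa_j$. Choose a cone that contains $u$. ∎

## 3 The Algorithm

As in [1, 4, 6], one of the piercing points is $c^*$. The algorithm of [1] adds four points near the coordinate axes. We add three points, on the lines through $c^*$ and the vertices of $\Delta$.

**Algorithm 1.**

1. Compute $c^*$, $r^*$, and the vectors $v_1,v_2,v_3$.
2. For $j=1,2,3$, move from $c^*$ in direction $v_j$ until the distance travelled is $3r^*$ or the boundary of $P$ is reached. Let $p_j$ be the stopping point.
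3. Return $S=\{c^*,p_1,p_2,p_3\}$.

Step 2 takes time linear in the number of vertices of $P$.

## 4 Correctness

The whole argument takes place on one chord of $P$.

**Lemma 3.** *Let $D_i\in\mathcal D$ be a disk that does not contain $c^*$, and let $u$ be the direction of the first edge of $\Pi(c^*,c_i)$. If $\langle u,v_j\rangle\ge\kappa_j\ge\frac13$, then $p_j\in D_i$.*

*Proof.* Write $v=v_j$ and $\kappa=\kappa_j$. Extend the line through $c^*$ with direction $v$ both ways until it first meets the boundary of $P$. This gives a chord $L=\{tv: a\le t\le b\}$ with $a<0<b$, and $p_j=sv$ for $s=\min\{3,b\}$.

The chord splits $P$ into two closed subpolygons. Let $\{j,k,l\}=\{1,2,3\}$. The paths $\Pi(c^*,c_k)$ and $\Pi(c^*,c_l)$ leave $L$ on opposite sides. Neither returns to $L$, because shortest paths are unique. So $c_k$ and $c_l$ lie in different subpolygons, and we may assume that one subpolygon contains $c_k$ and the other contains $c_i$. Then $\Pi(c_i,c_k)$ meets $L$ at some point $t_0v$.

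For $t\in[a,b]$, put
$$g(t)=f_i(tv),\qquad f(t)=f_k(tv),\qquad h(t)=g(t)+f(t).$$
These functions are convex, and $g$ is 1-Lipschitz. Since $D_i$ and $D_k$ intersect,
$$h(t_0)=d(c_i,c_k)-r_i-r_k\le 0. \tag{3}$$
By Lemma 1(ii), (1), and (2),
$$f(t)\ge 1+\kappa t,\qquad g(t)\ge g(0)-t\langle u,v\rangle,\qquad 0<g(0)\le1. \tag{4}$$
For $t\le0$, these inequalities give $h(t)\ge 1+g(0)-t(\langle u,v\rangle-\kappa)>0$. Hence $t_0>0$, and (3) and (4) yield
$$g(t_0)\le-1-\frac{t_0}{3}.$$
We consider three ranges of $t_0$.

**Case 1:** $t_0\le\frac32$. Then $g(0)\le g(t_0)+t_0\le\frac23t_0-1\le0$, contrary to $c^*\notin D_i$.

**Case 2:** $\frac32<t_0<3$. Then $t_0\le s\le 3$, and
$$g(s)\le g(t_0)+(3-t_0)\le 2-\tfrac43t_0<0 .$$

**Case 3:** $t_0\ge3$. Then $s=3$. By convexity, $h(3)\le\max\{h(0),h(t_0)\}\le2$. On the other hand, $f(3)\ge1+3\kappa\ge2$. Hence $g(3)\le0$.

In both possible cases $g(s)\le 0$, that is, $p_j\in D_i$. ∎

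*Proof of Theorem 1.* By Observation 1 and Lemma 3, every disk of $\mathcal D$ that does not contain $c^*$ contains one of $p_1,p_2,p_3$. ∎

A thin tangent triangle forces two of the tangent disks to be large. This gives a sufficient condition in terms of radii alone.

**Corollary 1.** *Four points pierce $\mathcal D$ if two of $r_1,r_2,r_3$ are at most $8r^*$, or if all three are at most $16r^*$.*

*Proof.* Let $r^*=1$ and $\{j,k,l\}=\{1,2,3\}$. The paths from $c^*$ to $c_k$ and $c_l$ have lengths $r_k+1$ and $r_l+1$, and they form an angle $\varphi$ with $1+\cos\varphi=2\kappa_j^2$. In a CAT(0) space, the side opposite a given angle is at least as long as the Euclidean law of cosines predicts [5, Chapter II.1]. Therefore
$$(r_k+r_l)^2\ge d(c_k,c_l)^2\ge(r_k+r_l+2)^2-4(r_k+1)(r_l+1)\kappa_j^2 .$$
Rearranging gives
$$\kappa_j^2\ge1-\frac{r_k}{r_k+1}\cdot\frac{r_l}{r_l+1}.$$
The product is at most $\frac89$ if $\min\{r_k,r_l\}\le8$. It is at most $(\frac{16}{17})^2<\frac89$ if $\max\{r_k,r_l\}\le16$. So $\kappa_j\ge\frac13$ for every $j$, and Theorem 1 applies. ∎

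## 5 Pseudo-Disks

We first construct ten regions, some of which only touch. We then replace each region by five copies, so that the points of contact become useless for piercing. Starting from mutually tangent disks and taking perturbed copies is an idea used in lower bounds for round disks; see [9].

All boundaries below are piecewise smooth. Two closed Jordan regions *cross* if their boundaries meet in exactly two points, both proper crossings. They *touch* if the regions have exactly one common point. A set of regions is *admissible* if its members have a common point and no two of them touch.

### 5.1 Making the contacts useless

**Lemma 4.** *Let $\mathcal F$ be a finite family of closed Jordan regions, every two of which cross or touch, with no point on three boundaries. Suppose that each touching pair can be assigned to one of its two members so that no region receives more than two pairs. Then there is a family $\mathcal F'$ of $5|\mathcal F|$ pairwise intersecting pseudo-disks with the following property: if four points pierce $\mathcal F'$, then $\mathcal F$ is the union of four admissible sets.*

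*Proof.* Around the points of contact, choose small disjoint boxes, each meeting only the two boundaries involved. If the pair $\{X,Y\}$ is assigned to $X$, we say that $X$ *owns* the box. After a homeomorphism of the box, we may assume that in it
$$X=\{y\ge|x|\},\qquad Y=\{y\le0\}.$$
If $X$ owns fewer than two boxes, we give it extra boxes at points of $\partial X$ that lie on no other boundary. In these we also take $X=\{y\ge |x|\}$. Every region now owns exactly two boxes.

Fix a small $\varepsilon>0$. We replace each $X$ by copies $X^1,\dots,X^5$, whose boundaries follow $\partial X$ closely, as follows.

- In a box owned by $X$, the copies are the five sets $\{y\ge|x-i\varepsilon|\}$, $1\le i\le5$. Any two of their boundaries cross once, so the nesting order of the copies is reversed on passing through the box.
- Along each of the two arcs of $\partial X$ between its boxes, the five boundaries run in parallel. The nesting orders on the two arcs are opposite, so the curves close up.
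- In a box where $X$ has the form $\{y\le0\}$, the copies are the five sets $\{y\le i\varepsilon/20\}$, $1\le i\le 5$, taken in the nesting order of that arc.

Two copies of the same region cross, once in each box owned by that region. If $X$ and $Y$ cross, then so does every copy of $X$ with every copy of $Y$, provided $\varepsilon$ is small. If $X$ and $Y$ touch, then every copy of $X$ crosses every copy of $Y$ in their box, and the two copies are disjoint outside it. Thus the copies form a family $\mathcal F'$ of pairwise intersecting pseudo-disks.

Let $X$ and $Y$ touch, and let $X$ own their box. In this box, a point of two copies of $X$ has $y\ge\varepsilon/2$, while a point of a copy of $Y$ has $y\le\varepsilon/4$. Hence no point of the plane lies in two copies of $X$ and in a copy of $Y$.

By compactness, we may also take $\varepsilon$ so small that whenever some regions of $\mathcal F$ have no common point, no choice of one copy of each has a common point.

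Now suppose that four points pierce $\mathcal F'$. For each $X\in\mathcal F$, one of these points lies in two of the five copies of $X$. Assign $X$ to such a point. By the last two paragraphs, the regions assigned to any one point form an admissible set. ∎

### 5.2 The ten regions

Indices in $\{1,2,3\}$ are taken modulo 3, and the index $0$ is not part of this cycle. Let $A_0,A_1,A_2,A_3$ be mutually externally tangent round disks, with $A_0$ surrounded by the other three. Let $s_i$ be the common point of $A_0$ and $A_i$, and let $t_i$ be that of $A_i$ and $A_{i+1}$.

The complement of the four disks consists of four gaps. The *inner gap* $\Gamma_i$ is bounded by $A_0$, $A_i$, and $A_{i+1}$, and has corners $s_i,s_{i+1},t_i$. The *outer gap* has corners $t_1,t_2,t_3$.

Take six small disjoint round disks, $\sigma_i$ centered at $s_i$ and $\tau_i$ centered at $t_i$, and call them *heads*. The region $S_i$ consists of $\sigma_i$ and two *fingers*, which are thin strips attached to the head. Likewise, $T_i$ consists of $\tau_i$ and two fingers. For each $i$, draw the following four fingers.

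- **(F1)** A finger of $S_{i+1}$ leaves $\sigma_{i+1}$ and follows the arc of $\partial A_0$ that bounds $\Gamma_i$, covering this arc, until it has entered $\sigma_i$. Inside $\sigma_i$, it turns, traverses $\Gamma_i$, and ends by touching $A_i$.
- **(F2)** A finger of $T_i$ leaves $\tau_i$ and runs in $\Gamma_i$ close to $A_i$, without meeting it, until it has entered $\sigma_i$. Inside $\sigma_i$, it turns before reaching the last part of (F1) and traverses $\Gamma_i$. It enters the part of (F1) that covers $\partial A_0$, and ends by touching $A_0$ at an interior point of (F1).
- **(F3)** A finger of $S_i$ leaves $\sigma_i$ between (F1) and (F2) and runs through $\Gamma_i$ to $A_{i+1}$. It enters $A_{i+1}$ away from the heads, stays inside it, and ends by touching $\tau_{i+1}$ at an interior point of $A_{i+1}$.
- **(F4)** A finger of $T_i$ leaves $\tau_i$ and runs in the outer gap close to $A_{i+1}$, without meeting it, until it has entered $\tau_{i+1}$. Inside $\tau_{i+1}$, it turns and ends by touching $A_{i+2}$.

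No other contacts are needed. Indeed, outside the heads, (F1) and (F2) run along two different sides of $\Gamma_i$, leaving a passage for (F3) to the third side. Each $A_{i+1}$ is entered by only one finger, and the three fingers (F4) run along different sides of the outer gap. After a small perturbation, no point lies on three boundaries.

Let $\mathcal F$ consist of the four disks $A_i$ and the six regions $S_i,T_i$.

**Lemma 5.** *The family $\mathcal F$ satisfies the hypotheses of Lemma 4.*

*Proof.* The six pairs among $A_0,\dots,A_3$ touch. The other 39 pairs are listed below, three in each row.

| Pair | Relation | Common part |
|---|---|---|
| $S_i,\ A_0$ | cross | part of $\sigma_i$ and of the finger (F1) of $S_i$ |
| $S_i,\ A_i$ | cross | part of $\sigma_i$ |
| $S_i,\ A_{i+1}$ | cross | end of (F3) |
| $S_{i+1},\ A_i$ | touch | tip of (F1) |
| $T_i,\ A_0$ | touch | tip of (F2) |
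| $T_i,\ A_i$ | cross | part of $\tau_i$ |
| $T_i,\ A_{i+1}$ | cross | part of $\tau_i$ |
| $T_i,\ A_{i+2}$ | touch | tip of (F4) |
| $S_i,\ S_{i+1}$ | cross | end of (F1), inside $\sigma_i$ |
| $T_i,\ T_{i+1}$ | cross | end of (F4), inside $\tau_{i+1}$ |
| $S_i,\ T_i$ | cross | end of (F2), inside $\sigma_i$ |
| $S_{i+1},\ T_i$ | cross | end of (F2), inside (F1) |
| $S_i,\ T_{i+1}$ | touch | tip of (F3) |

In each row marked "cross", one of two things happens. Either a finger enters the other region once and ends there, or the region covers a single arc of the boundary of a disk $A_j$. In both situations there are exactly two boundary crossings.

Assign the contacts at $s_i$ and $t_i$ to $A_i$. Assign each contact at the tip of a finger to the region to which the finger belongs. No region receives more than two contacts. ∎

**Lemma 6.** *The family $\mathcal F$ is not the union of four admissible sets.*

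*Proof.* Suppose that it is. The disks $A_0,\dots,A_3$ touch pairwise, so each of the four sets contains exactly one of them. We count how many of the six regions $S_i,T_i$ each set can contain.

Consider the set of $A_0$. It contains no $T_i$, since these touch $A_0$. It does not contain all of $S_1,S_2,S_3$, since $S_i\cap S_{i+1}\subseteq\sigma_i$ and the heads are disjoint. So it contains at most two of the six regions.

Consider the set of $A_i$, for $i\in\{1,2,3\}$. It contains neither $S_{i+1}$ nor $T_{i+1}$, since these touch $A_i$. The remaining regions $S_i$, $T_i$, $T_{i-1}$, and $S_{i-1}$ meet $A_i$ only in $\sigma_i$, $\tau_i$, $\tau_{i-1}$, and the finger (F3) of $S_{i-1}$, respectively. These four pieces are pairwise disjoint, except for the point where $S_{i-1}$ touches $T_i$. A touching pair cannot lie in an admissible set. So this set contains at most one of the six regions.

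Altogether, the four sets contain at most $2+1+1+1=5$ of the six regions, a contradiction. ∎

*Proof of Theorem 2.* By Lemma 5, we may apply Lemma 4 to $\mathcal F$. This gives 50 pairwise intersecting pseudo-disks. By Lemma 6, no four points pierce them. ∎

## 6 Conclusion

Theorem 1 lowers the bound of [1] from five to four for every family whose tangent triangle has all angles at least $2\arcsin\frac13$. For the remaining families, five is still the best upper bound we know. In these families, two of the disks tangent to $D^*$ lie in nearly opposite directions from $c^*$, and both have radius greater than $8r^*$. By Theorem 2, a proof that four points suffice there must use more than the fact that boundaries cross at most twice. It also remains open whether five points pierce every family of pairwise intersecting pseudo-disks.
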